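\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\dz}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp asymptotics for polynomials on exponential curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $\alpha\in(0,1)$ let $E_n(\alpha)$ be the largest norm on
the unit bidisk of a polynomial of degree at most $n$ that is bounded by $1$
on $\{(e^z,e^{\alpha z}):|z|\leq1\}$. The bounds of Coman and Poletsky for
$\log E_n(\alpha)$ differ by more than $9n^2$. We give a formula for
$\log E_n(\alpha)$ with error $O(n)$, valid for every $\alpha$ and every $n$.
For Diophantine $\alpha$ we reduce the error to $O(\log n)$. We obtain a
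four-term expansion and determine exactly for which $\alpha$ each term is
correct. These results rest on an expression for $E_n(\alpha)$ itself up to a
factor $1+O(1/n)$, which also holds for complex exponents and in higher
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial that is bounded on a piece of a transcendental curve can be
estimated everywhere in terms of its degree. Coman and Poletsky studied such
estimates for the graph of $e^z$ in \cite{CP1}, and for the sets
$$K=\{(e^z,e^{\alpha z}):\,|z|\leq1\},\qquad\alpha\in(0,1)\setminus\mathbb Q,$$
in \cite{CP2}. Write $\Delta^2$ for the closed unit bidisk and $\mathcal P_n$
for the polynomials of degree at most $n$, and put
$$E_n(\alpha)=\sup\{\|P\|_{\Delta^2}:\,P\in\mathcal P_n,\ \|P\|_K\leq1\},
\qquad e_n(\alpha)=\log E_n(\alpha).$$
Then $E_n(\alpha)$ is the best constant in the Bernstein--Walsh type inequality
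$$|P(z,w)|\leq E_n(\alpha)\,\|P\|_K\max\{1,|z|,|w|\}^n,\qquad P\in\mathcal P_n.$$

Let $p_s/q_s$ be the convergents of $\alpha$ and let $[x]$ be the integer part
of $x$. The main theorem of \cite{CP2} says that, for $q_s\leq n<q_{s+1}$,
\begin{equation}\label{e:CP}
\begin{split}
e_n(\alpha)&\geq\max\Big\{\frac{n^2\log n}2-n^2,\
\Big[\frac n{q_s}\Big]\log q_{s+1}-n\Big\},\\
e_n(\alpha)&\leq\frac{n^2\log n}2+9n^2+\frac n{q_s}\log q_{s+1}.
\end{split}
\end{equation}
Kadyrov and Sapazhanov \cite{KS} proved similar bounds for non-real $\alpha$.
Kadyrov and Lawrence \cite{KL} found the leading term
$\frac{d-1}{d!}n^d\log n$, with error $O(n^d)$, for curves in $\mathbb C^d$
with real Diophantine exponents. These results do not identify the second
term, and for some Liouville numbers \eqref{e:CP} does not identify the first.
We know of no sharper estimates.

Our formula for $e_n(\alpha)$ involves the elementary function
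$$\Phi_\alpha(x)=\frac14-\frac{\log2}2-\frac{x^2\log x}{2\alpha}
-\frac{(1-x)^2\log(1-x)}{2(1-\alpha)}
+\frac{(x-\alpha)^2\log|x-\alpha|}{2\alpha(1-\alpha)}$$
on $[0,1]$. For $0\leq\tau\leq1$ set
$$c_\alpha(\tau)=\max\{\Phi_\alpha(x):\,\alpha\tau\leq x\leq1-(1-\alpha)\tau\},
\qquad c(\alpha)=c_\alpha(0).$$
For instance, $c(\alpha)\approx0.2423$ when $\alpha=(\sqrt5-1)/2$.

\begin{Theorem}\label{T:main}
Let $\alpha\in(0,1)\setminus\mathbb Q$ and $q_s\leq n<q_{s+1}$. Then
$$e_n(\alpha)=\frac{n^2+3n}2\,\log n+\max_{0\leq t\leq n/q_s}
\Big\{n^2c_\alpha\Big(\frac{tq_s}n\Big)+t\log\frac{q_{s+1}}n\Big\}+O(n),$$
where $t$ runs over integers. More precisely, the error is at most
$C\kappa n$, where $C$ is an absolute constant and
$\kappa=\log\min\{2n,\,1/(\alpha(1-\alpha))\}$.
\end{Theorem}

In particular, the main terms of the two lower bounds in \eqref{e:CP} add up,
and the integer part belongs in the upper bound as well.

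\begin{Corollary}\label{C:sum}
There is an absolute constant $C$ such that for $q_s\leq n<q_{s+1}$,
$$\Big(\frac14-\frac{\log2}2\Big)n^2-Cn\log2n\leq
e_n(\alpha)-\frac{n^2\log n}2-\Big[\frac n{q_s}\Big]\log q_{s+1}
\leq\frac{n^2}4+Cn\log2n.$$
Both coefficients of $n^2$ are best possible. Moreover, for every $\alpha$,
$$\limsup_{n\to\infty}\frac{e_n(\alpha)}{n^2\log n}
=\frac12+\limsup_{s\to\infty}\frac{\log q_{s+1}}{q_s^2\log q_s},\qquad
\liminf_{n\to\infty}\frac{e_n(\alpha)-\frac12n^2\log n}{n^2}=c(\alpha).$$
\end{Corollary}

To go below the order $n$, define $r_n(\alpha)$ by
\begin{equation}\label{e:exp}
e_n(\alpha)=\frac{n^2\log n}2+c(\alpha)n^2+\frac{3n\log n}2
+\Big(3c(\alpha)+\frac34\Big)n+r_n(\alpha).
\end{equation}
This remainder is governed by the Sudler products
$\Pi_m=\prod_{r=1}^m|2\sin\pi r\alpha|$, $\Pi_0=1$, through the quantity
$$\sigma(M)=\max_{0\leq m\leq M}\log\frac1{\Pi_m\Pi_{M-m}}.$$
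We will see that $\Phi_\alpha$ has a unique maximum point $x_\alpha$, and that
$$\tau_\alpha:=\min\{x_\alpha/\alpha,\ (1-x_\alpha)/(1-\alpha)\}\in(0,1).$$
Write $\dz x=\operatorname{dist}(x,\mathbb Z)$. The number $\alpha$ is
Diophantine if $\dz{r\alpha}\geq\varepsilon r^{-A}$ for some
$\varepsilon,A>0$ and all integers $r\geq1$.

\begin{Theorem}\label{T:dio}
For every $\alpha\in(0,1)\setminus\mathbb Q$ there is $C=C(\alpha)$ such that
$$r_n(\alpha)\geq\sigma([\tau_\alpha n])-C\log n\geq-(C+1)\log n,\qquad n\geq2.$$
If $\alpha$ is Diophantine, then $r_n(\alpha)=\sigma([\tau_\alpha n])+O(\log n)$.
\end{Theorem}

\begin{Corollary}\label{C:ae}
If $\alpha$ has bounded partial quotients, then $r_n(\alpha)=O(\log n)$. For
almost every $\alpha$ and every $\varepsilon>0$,
$r_n(\alpha)=O((\log n)^{1+\varepsilon})$.
\end{Corollary}

Since $3c(\alpha)+3/4>0$, it follows that the error in Theorem \ref{T:main}
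has exact order $n$ for almost every $\alpha$. The next corollary tells us, for
each $\alpha$, how many terms of \eqref{e:exp} are correct.

\begin{Corollary}\label{C:iff}
Let $\omega(n)$ be one of $n^2\log n$, $n^2$, $n\log n$, $n$. Then
$$r_n(\alpha)=o(\omega(n))\Longleftrightarrow\log q_{s+1}=o(\omega(q_s)),$$
and the same is true with $O$ in place of $o$.
\end{Corollary}

These results come from an asymptotic solution of the extremal problem, which
uses no Diophantine information. Let $d\geq2$, and let
$\ba=(\alpha_1,\dots,\alpha_d)\in\mathbb C^d$ have entries that are linearly
independent over $\mathbb Q$, with $|\alpha_i|\leq1$. Define $E_n(\ba)$ and
$e_n(\ba)$ as before, using the polydisk $\Delta^d$ and
$K=\{(e^{\alpha_1z},\dots,e^{\alpha_dz}):|z|\leq1\}$. Let $I,J$ run over the
$N+1=\binom{n+d}d$ multi-indices of length at most $n$, and put
$$\lambda_J=J\cdot\ba,\qquad\beta_I=\prod_{J\neq I}(\lambda_I-\lambda_J),\qquad
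\mu=\frac1{N+1}\sum_J\lambda_J,\qquad a=\frac{\overline\mu}N,$$
$$P_n^*(Z)=\sum_J\frac{e^{-a(\lambda_J-\mu)}}{\beta_J}\,Z^J.$$

\begin{Theorem}\label{T:strong}
For all $n\geq1$ we have
$$E_n(\ba)=e^{O(1/n)}\,N!\,\|P_n^*\|_{\Delta^d},$$
where the implied constant depends only on $d$.
\end{Theorem}

The products $\beta_I$ already appear in the upper estimates of
\cite{CP2,KL,KS}. Along the curve, $P_n^*$ is a multiple of Hermite's
exponential sum with a zero of order $N$ at the point $a$. The idea of moving
this zero slightly away from the origin goes back to Braess \cite{Bra} and,
for disks, to Trefethen \cite{Tr}. Borwein \cite{Bor} and Wielonsky \cite{W}
used it for exponential polynomials with a fixed set of frequencies. Here the
frequencies are unbounded, and a further quadratic correction is needed.

Section \ref{S:strong} contains the proof of Theorem \ref{T:strong}. In
Section \ref{S:main} we evaluate the products $\beta_I$ for $\ba=(1,\alpha)$
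and deduce the other statements above. In Section \ref{S:other} we find the
second term of $e_n$ in the settings of \cite{KL} and \cite{KS}. We do not
compute numerical values for the constants in the error terms.

\section{Proof of Theorem \ref{T:strong}}\label{S:strong}

In this section the constants depend only on $d$. Put $\nu_J=\lambda_J-\mu$.
We have $N\geq n(n+3)/2$, $|\lambda_J|\leq n$ and $\lambda_0=0$. Therefore
$$|\nu_J|\leq2n,\qquad\sum\nu_J=0,\qquad
\sum|\nu_J|^2\leq\sum|\lambda_J|^2\leq2N^2,\qquad|a|\leq\frac2{n+3}.$$
Define
$$R(\zeta)=\prod_J(\zeta-\nu_J),\qquad
G(u)=\prod_J\Big(1-\frac{\nu_Ju}N\Big)=\sum_{t\geq0}g_tu^t,$$
so that $R(\zeta)=\zeta^{N+1}G(N/\zeta)$ and $R'(\nu_J)=\beta_J$. Let
$$v=\frac1{N^2}\sum\nu_J^2,\qquad\gamma=\frac{Na^2-\overline v}2,\qquad
H(w)=\exp\Big(\frac\gamma{w^2}+\frac{vw^2}2\Big).$$
Then $|v|\leq2$ and $|\gamma|\leq2$. On the circle
$\mathcal C=\{z-a:|z|=1\}$ we have $1/2\leq|w|\leq3/2$, so $H$ and $1/H$ are
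bounded there.

\begin{Lemma}\label{L:G}
(i) For $\rho>0$ we have $\sum|g_t|\rho^t\leq2e^{4\rho^2}$. For $|u|\leq2$ we
have $G(u)=e^{-vu^2/2}+O(1/n)$.

(ii) For $w\in\mathcal C$ we have $|w^Ne^{\mu(w+a)}H(w)|=e^{O(1/n)}$.
\end{Lemma}

\begin{proof}
(i) The inequality $|1-\xi|\leq\exp(-\re\xi+|\xi|^2/2)$ gives
$|G(u)|\leq e^{|u|^2}$. The first claim follows from Cauchy's estimates on
$|u|=2\rho$. For the second we may assume that $n$ is large, and then
$\log G(u)=-vu^2/2+O(n^3/N^2)$.

(ii) Let $w=z-a$ with $|z|=1$. Then $|w|=|1-a\overline z|$ and
$Na\overline z=\overline{\mu z}$, so
$$\log|w^Ne^{\mu z}|=-\re(Na^2\overline z^2/2)+O(N|a|^3).$$
Here $N|a|^3=O(1/n)$. Since $w=z+O(1/n)$,
$$\log|H(w)|=\re\big((\gamma+\overline v/2)\overline z^2\big)+O(1/n)
=\re(Na^2\overline z^2/2)+O(1/n).\qedhere$$
\end{proof}

\begin{Lemma}\label{L:A}
For $M\geq0$ let
$$A_M(w)=\sum_{t=0}^Mg_t\,\frac{N^t(M-t)!}{M!}\,w^t.$$
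If $|w|\leq2$, $0\leq k\leq N$ and $j\geq0$, then
$$(N-k)!\,|A_{N-k}(w)|\leq C\,N!\,(e/N)^k,\qquad
A_{N+j}(w)=G(w)+O\Big(\frac{j+1}N\Big).$$
\end{Lemma}

\begin{proof}
For $M\geq1$ and $0\leq r\leq M$ we have
\begin{equation}\label{e:fact}
M!/(M-r)!\geq(M!)^{r/M}\geq(M/e)^r.
\end{equation}
Hence $N^t(N-k-t)!\leq N!\,(e/N)^ke^t$, and the first claim follows from
Lemma \ref{L:G}(i).

Now let $M=N+j$. Put $\theta_t=N^t(M-t)!/M!$ for $t\leq M$, and $\theta_t=0$
for $t>M$. By \eqref{e:fact}, $0\leq\theta_t\leq e^t$. If $t\leq N/2$, then
$$|\log\theta_t|\leq\sum_{r=0}^{t-1}\Big|\log\Big(1+\frac{j-r}N\Big)\Big|
\leq\frac{2t(j+t)}N,$$
so $|\theta_t-1|\leq2e^tt(j+t)/N$. The last inequality also holds for $t>N/2$,
because $|\theta_t-1|\leq e^t$. We multiply it by $|g_t|2^t$, sum over $t$,
and use Lemma \ref{L:G}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
Write $\|\cdot\|$ for the norm on $\Delta^d$. The operator
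$D=\sum\alpha_iZ_i\,\partial/\partial Z_i-\mu$ satisfies $DZ^J=\nu_JZ^J$. By
Bernstein's inequality in each variable,
\begin{equation}\label{e:D}
\|DP\|\leq(d+1)n\|P\|,\qquad P\in\mathcal P_n.
\end{equation}
Given an entire function $Q$, consider the polynomial $P=Q(D)P_n^*$ and the
function
$$F(w)=\sum_J\frac{Q(\nu_J)}{\beta_J}\,e^{\nu_Jw}.$$
Then $P(e^{\alpha_1z},\dots,e^{\alpha_dz})=e^{\mu z}F(z-a)$. By the maximum
principle and Lemma \ref{L:G}(ii),
\begin{equation}\label{e:norm}
\|P\|_K=e^{O(1/n)}\max_{w\in\mathcal C}\Big|\frac{F(w)}{w^NH(w)}\Big|.
\end{equation}

\emph{Upper bound.} Let $P\in\mathcal P_n$ with $\|P\|_K\leq1$. By Lagrange
interpolation, $P=Q(D)P_n^*$ for a polynomial
$Q(\zeta)=\sum_{k=0}^NQ_k\zeta^k$. We set $Q_k=0$ for $k<0$. For large
$|\zeta|$,
$$Q(\zeta)=R(\zeta)\sum_J\frac{Q(\nu_J)}{\beta_J(\zeta-\nu_J)}
=\sum_{t\geq0}g_tN^t\zeta^{N+1-t}\;\sum_{r\geq0}\frac{F^{(r)}(0)}{\zeta^{r+1}}.$$
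Comparing the coefficients of $\zeta^{N-M}$ gives, for every $M\geq0$,
\begin{equation}\label{e:Q}
Q_{N-M}=\sum_{t=0}^Mg_tN^tF^{(M-t)}(0)
=\frac{M!}{2\pi i}\int_{\mathcal C}\frac{F(w)A_M(w)}{w^{M+1}}\,dw.
\end{equation}
By \eqref{e:norm} and Lemma \ref{L:A}, $|Q_k|\leq C\,N!\,(2e/N)^k$. So
\eqref{e:D} yields
\begin{equation}\label{e:rank}
\|P-Q_0P_n^*\|\leq C\,N!\,\|P_n^*\|\sum_{k=1}^N\Big(\frac{2e(d+1)n}N\Big)^k
=O(1/n)\,N!\,\|P_n^*\|.
\end{equation}

For a sharp bound on $Q_0$ we use that \eqref{e:Q} vanishes when $M>N$. Take
$M=N+2r$, multiply by $(-\gamma)^r/(r!\,M!)$, and sum over $r\geq0$:
$$\frac{Q_0}{N!}=\frac1{2\pi i}\int_{\mathcal C}\frac{F(w)}{w^{N+1}}
\sum_{r\geq0}\frac{(-\gamma/w^2)^r}{r!}\,A_{N+2r}(w)\,dw.$$
By Lemmas \ref{L:A} and \ref{L:G}(i), the series converges uniformly on
$\mathcal C$ and equals
$$e^{-\gamma/w^2}G(w)+O(1/N)=(1+O(1/n))/H(w).$$
As $|w|=e^{O(1/n)}$ on $\mathcal C$, \eqref{e:norm} gives
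$|Q_0|\leq e^{O(1/n)}N!$. Together with \eqref{e:rank}, this proves the upper
bound.

\emph{Lower bound.} Suppose that $n$ is large and take
$Q(\zeta)=\exp(\gamma\zeta^2/N^2)$. By \eqref{e:D},
$\|P\|=(1+O(n^{-2}))\|P_n^*\|$. Fix $w\in\mathcal C$. The circle
$\zeta=Ne^{i\theta}/w$ encloses all the $\nu_J$, so
$$F(w)=\frac1{2\pi i}\int\frac{Q(\zeta)e^{\zeta w}}{R(\zeta)}\,d\zeta
=\frac{w^N}{2\pi N^N}\int_{-\pi}^\pi e^{Ne^{i\theta}-iN\theta}\,
\frac{\exp(\gamma e^{2i\theta}/w^2)}{G(we^{-i\theta})}\,d\theta.$$
By Lemma \ref{L:G}(i), the last fraction is
$H(we^{-i\theta})+O(1/n)=H(w)+O(|\theta|+1/n)$. Moreover,
$$\frac1{2\pi}\int_{-\pi}^\pi e^{Ne^{i\theta}-iN\theta}d\theta=\frac{N^N}{N!},
\qquad\int_{-\pi}^\pi e^{N\cos\theta}\Big(|\theta|+\frac1n\Big)d\theta
=O\Big(\frac{e^N}{n\sqrt N}\Big).$$
Stirling's formula now gives $F(w)=(1+O(1/n))\,w^NH(w)/N!$. By \eqref{e:norm},
$\|P\|_K=e^{O(1/n)}/N!$, and the lower bound follows.

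For the finitely many remaining $n$, take $Q=1$. Integration over
$|\zeta|=2n+1$ shows that $F=O(1)$ on $\mathcal C$. Hence $\|P_n^*\|_K=O(1)$,
which suffices.
\end{proof}

The norm of $P_n^*$ lies between the largest modulus of its coefficients and
$N+1$ times that number. Since $|a\nu_J|\leq4$, Theorem \ref{T:strong} implies
\begin{equation}\label{e:beta}
e_n(\ba)=\log N!-\min_I\log|\beta_I|+O(\log2n).
\end{equation}

\section{Proofs of Theorems \ref{T:main} and \ref{T:dio}}\label{S:main}

Now let $\ba=(1,\alpha)$ with $\alpha\in(0,1)\setminus\mathbb Q$, so that
$N=(n^2+3n)/2$. Until the end of the proof of Theorem \ref{T:main}, constants
are absolute unless they carry the subscript $\alpha$. We need two classical
properties of the convergents.

\begin{Theorem}[{\cite[Theorems 9 and 13]{Khi}, \cite[Theorem 5E]{Sch}}]
\label{T:cf}
The number $\delta=|q_s\alpha-p_s|$ satisfies
$(2q_{s+1})^{-1}<\delta<q_{s+1}^{-1}$, and $\dz{r\alpha}\geq\delta$ for
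$1\leq r<q_{s+1}$.
\end{Theorem}

\begin{Lemma}\label{L:Pi}
(i) If $q_s\leq n<q_{s+1}$ and $0\leq m\leq n$, then
$$\log(1/\Pi_m)=[m/q_s]\log(q_{s+1}/n)+O(n).$$

(ii) If $b\geq1$ is an integer and $\eta=bq_s/q_{s+1}$, then
$\Pi_{bq_s}\leq\big(2\pi\eta\,(eq_s)^{2\eta}\big)^b$.

(iii) For all $M\geq0$ we have $\sigma(M)\geq-\log(M+1)$.
\end{Lemma}

\begin{proof}
Write $p=p_s$ and $q=q_s$. We use $4\dz x\leq|2\sin\pi x|\leq2\pi\dz x$.

(i) Suppose first that $n\geq q_{s+1}/2$. The points $r\alpha$,
$0\leq r\leq m$, are $\delta$-separated modulo $1$, and $\delta>1/(4n)$. So
the $i$-th smallest of the numbers $\dz{r\alpha}$, $1\leq r\leq m$, is at
least $i\delta/2$. Thus $2^n\geq\Pi_m\geq m!\,(2n)^{-m}\geq e^{-2n}$. The claim
follows, since $0<\log(q_{s+1}/n)\leq\log2$.

Suppose next that $n<q_{s+1}/2$. For $r\leq n$ we have
$|r\alpha-rp/q|<1/(2q)$. If $q\nmid r$, this gives
$|2\sin\pi r\alpha|\geq2\dz{rp/q}$. The numbers $2\dz{j/q}$, $1\leq j<q$, are
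at most $1$, and their product is at least $(q-1)!/q^{q-1}\geq e^{-q}$. The
range $1\leq r\leq m$ is covered by at most $2n/q$ complete residue systems.
So the factors of $\Pi_m$ with $q\nmid r$ have product between $e^{-2n}$ and
$2^n$. The other factors have $r=iq$ with $1\leq i\leq t=[m/q]$, and
$\dz{r\alpha}=i\delta$. Their product is $t!\,q_{s+1}^{-t}e^{O(t)}$. Finally,
$e^{-n}\leq t!/n^t\leq1$.

(ii) For $r\leq bq$ we have $|r\alpha-rp/q|\leq\eta/q$. Also
$|\sin\pi(x+y)|\leq|\sin\pi x|(1+|y|/\dz x)$ for $x\notin\mathbb Z$, and
$$\prod_{j=1}^{q-1}2\sin\frac{\pi j}q=q,\qquad
\sum_{j=1}^{q-1}\frac1{\dz{j/q}}\leq2q\log(eq).$$
Hence each block of $q$ consecutive factors has product at most
$(2\pi\eta/q)\,q\,(eq)^{2\eta}$.

(iii) By Vandermonde's formula and Hadamard's inequality,
$$\prod_{m=0}^M\Pi_m\Pi_{M-m}
=\big|\det(e^{2\pi ijk\alpha})_{j,k=0}^M\big|^2\leq(M+1)^{M+1}.\qedhere$$
\end{proof}

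Let $h(y)=\min\{y/\alpha,(1-y)/(1-\alpha)\}$ on $[0,1]$ and $h=0$ elsewhere.
The map $(u,v)\mapsto u+v\alpha$ sends area measure on the triangle
$\Sigma=\{u,v\geq0,\ u+v\leq1\}$ to $h(y)\,dy$. Put
$$U(x)=\iint_\Sigma\log|x-u-v\alpha|\,du\,dv=\int_0^1h(y)\log|x-y|\,dy.$$
The distribution $h''$ consists of the masses $1/\alpha$,
$-1/(\alpha(1-\alpha))$, $1/(1-\alpha)$ at the points $0,\alpha,1$. Since
$\log|y|$ is the second derivative of $\frac12y^2\log|y|-\frac34y^2$, two
integrations by parts give
\begin{equation}\label{e:U}
\Phi_\alpha(x)=-\frac{1+\log2}2-U(x).
\end{equation}

\begin{Lemma}\label{L:Phi}
(i) We have $-1\leq\Phi_\alpha\leq1/4$ on $[0,1]$, and
$$c_\alpha(\tau)\geq c_\alpha(1)=\Phi_\alpha(\alpha)=\frac14-\frac{\log2}2
-\frac{\alpha\log\alpha+(1-\alpha)\log(1-\alpha)}2.$$

(ii) If $x,x'\in[0,1]$ and $|x-x'|\leq1/n$, then
$|\Phi_\alpha(x)-\Phi_\alpha(x')|\leq C\kappa/n$.

(iii) There is $x_\alpha\in(0,1)\setminus\{\alpha\}$ such that on $[0,1]$,
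$$C_\alpha^{-1}(x-x_\alpha)^2\leq c(\alpha)-\Phi_\alpha(x)
\leq C_\alpha(x-x_\alpha)^2.$$
\end{Lemma}

\begin{proof}
(i) On $[0,1]$ we have $U\leq0$. The set $\{h>\tau\}$ is an interval of length
$1-\tau$, and the integral of $\log|x-y|$ over such an interval is smallest
when it is centered at $x$. Hence
$$U(x)\geq\int_0^1\int_{|y|\leq(1-\tau)/2}\log|y|\,dy\,d\tau
=-\frac34-\frac{\log2}2.$$
This proves the first claim. The second follows from the definitions.

(ii) Since $0\leq h\leq1$, the difference is at most
$\int_0^1\big|\log|x-y|-\log|x'-y|\big|\,dy\leq Cn^{-1}\log2n$. Also, $h$ is
Lipschitz with constant $1/\varepsilon$, where $\varepsilon=\alpha(1-\alpha)$,
so
$$|U'(x)|=\Big|\int_0^1\frac{h(x-y)-h(x+y)}y\,dy\Big|
\leq\int_0^1\min\Big\{\frac1y,\frac2\varepsilon\Big\}dy
=1+\log\frac2\varepsilon.$$

(iii) The function $\Phi_\alpha$ is $C^1$, and for $x\neq0,\alpha,1$,
$$\alpha(1-\alpha)\Phi_\alpha''(x)
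=\log|x-\alpha|-(1-\alpha)\log x-\alpha\log(1-x).$$
Differentiation shows that this expression decreases strictly from $+\infty$
to $-\infty$ on $(0,\alpha)$, and increases strictly from $-\infty$ to
$+\infty$ on $(\alpha,1)$. So $\Phi_\alpha'$ increases, then decreases, then
increases. By \eqref{e:U}, $\Phi_\alpha'(0)>0>\Phi_\alpha'(1)$. Thus
$\Phi_\alpha'$ has exactly one zero $x_\alpha$, which is interior to the
interval of decrease. As $\Phi_\alpha'(\alpha)=\log\frac{1-\alpha}\alpha\neq0$,
we have $x_\alpha\neq\alpha$. So $\Phi_\alpha$ is smooth near $x_\alpha$ and
$\Phi_\alpha''(x_\alpha)<0$.
\end{proof}

As in \cite{CP2}, we split the products $\beta_I$ into rows. The next lemma
replaces the lower bound of \cite[Lemma 2.4]{CP2} by an asymptotic formula.
Let $\phi(u)=u\log|u|-u$.

\begin{Lemma}\label{L:row}
Let $r\geq0$ be an integer, $y\in\mathbb R\setminus\mathbb Z$ and $y'=r-y$.
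Put $\chi=1$ if $y,y'\geq-1/2$, and $\chi=0$ otherwise. Then
$$\sum_{j=0}^r\log|y-j|=\phi(y+\tfrac12)+\phi(y'+\tfrac12)
+\chi\log|2\sin\pi y|+O\Big(\frac1{1+|y|}+\frac1{1+|y'|}\Big).$$
If instead $y\in\{0,\dots,r\}$, then the sum over $j\neq y$ equals
$\phi(y+\frac12)+\phi(y'+\frac12)+O(1)$.
\end{Lemma}

\begin{proof}
Put $B(y)=|\Gamma(y+1)|/\sqrt{2\pi}$. By the reflection formula,
$$\prod_{j=0}^r|y-j|=B(y)B(y')\,|2\sin\pi y|,\qquad
B(y)\,|2\sin\pi y|=\frac1{B(-y-1)}.$$
For $y\geq-1/2$, Stirling's formula gives
$\log B(y)=\phi(y+\frac12)+O(1/(1+|y|))$. Since $\phi$ is odd, the second
identity gives the same estimate for $\log(B(y)|2\sin\pi y|)$ when $y<-1/2$.
At most one of $y,y'$ is less than $-1/2$, and $|\sin\pi y|=|\sin\pi y'|$. The
first claim follows. In the second case the product is
$y!\,y'!=2\pi B(y)B(y')$.
\end{proof}

Let $L=n+3/2$. For integers $l,m\geq0$ with $l+m\leq n$ we write
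$\lambda=l+m\alpha$ and
$$x_{lm}=\frac{\lambda+(1+\alpha)/2}L\in(0,1),\qquad
M_{lm}=\min\Big\{n,\Big[\frac{\lambda+1/2}\alpha\Big],
\Big[\frac{n-\lambda+1/2}{1-\alpha}\Big]\Big\}.$$
Note that $M_{lm}\geq m$ and $|x_{lm}-\lambda/n|\leq1/n$.

\begin{Proposition}\label{P:max}
Let $\rho=\min\{n,\,(\log2n)/(\alpha(1-\alpha))\}$. Then
$$e_n(\alpha)=\frac{L^2\log L}2+\max_{l,m}\Big\{L^2\Phi_\alpha(x_{lm})
+\log\frac1{\Pi_m\Pi_{M_{lm}-m}}\Big\}+O(\rho).$$
\end{Proposition}

\begin{proof}
Fix $l,m$. For $0\leq k\leq n$ we apply Lemma \ref{L:row} with
$$r=n-k,\qquad y=y_k=\lambda-k\alpha,\qquad y'=y_k'=n-\lambda-k(1-\alpha).$$
Its second case occurs only for $k=m$. For the other $k$ we have $\chi=1$
exactly when $k\leq M_{lm}$, and $|\sin\pi y_k|=|\sin\pi(m-k)\alpha|$. The
$y_k$ and the $y_k'$ are arithmetic progressions, so
\begin{equation}\label{e:err}
\sum_{k=0}^n\Big(\frac1{1+|y_k|}+\frac1{1+|y_k'|}\Big)=O(\rho).
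\end{equation}
Therefore
$$\log|\beta_{lm}|=\sum_{k=0}^n\Psi(k)+\log(\Pi_m\Pi_{M_{lm}-m})+O(\rho),$$
where
\begin{align*}
\Psi(v)&=\phi(\lambda+\tfrac12-v\alpha)+\phi(n-\lambda+\tfrac12-v(1-\alpha))\\
&=\int_{-1/2}^{n-v+1/2}\log|\lambda-u-v\alpha|\,du.
\end{align*}
The function $\phi$ is continuous and $\phi''(u)=1/u$. Hence
$$\phi(u)=\int_{-1/2}^{1/2}\phi(u+bv)\,dv+O\Big(\frac1{1+|u|}\Big),
\qquad|b|\leq1.$$
Also, $\Psi=O(\log2n)$ on $[n+\frac12,n+1]$, by its integral form. Using
\eqref{e:err} again, we get
$$\sum_{k=0}^n\Psi(k)=\int_{-1/2}^{n+1}\Psi(v)\,dv+O(\rho)
=\frac{L^2\log L}2+L^2U(x_{lm})+O(\rho).$$
In the last step we substituted $(u+\frac12,v+\frac12)=L(u',v')$ with
$(u',v')\in\Sigma$. Since $N=L^2/2-9/8$, Stirling's formula gives
$$\log N!=L^2\log L-\frac{1+\log2}2\,L^2+O(\log2n).$$
The proposition follows from \eqref{e:beta} and \eqref{e:U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
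Write $q=q_s$, $\ell=\log(q_{s+1}/n)>0$ and $t_{lm}=[m/q]+[(M_{lm}-m)/q]$. By
Proposition \ref{P:max}, Lemma \ref{L:Pi}(i) and Lemma \ref{L:Phi}(i),(ii),
$$e_n(\alpha)=N\log n+X+O(\kappa n),\qquad
X=\max_{l,m}\{n^2\Phi_\alpha(\lambda/n)+t_{lm}\ell\}.$$
Let $Y$ be the maximum in the statement of the theorem. We must show that
$X=Y+O(\kappa n)$. Note that $c_\alpha(tq/n)$ is the maximum of
$\Phi_\alpha(y/n)$ over $y$ in the interval
$$I_t=[\,tq\alpha,\ n-tq(1-\alpha)\,].$$

Given $l,m$, let $t=t_{lm}$. Then $tq\leq M_{lm}$. By the definition of
$M_{lm}$, we have $t\leq n/q$, and $\lambda$ is within $1/2$ of $I_t$. So
Lemma \ref{L:Phi}(ii) gives $X\leq Y+O(\kappa n)$.

Conversely, given $t\leq n/q$, take $m=tq$. The numbers $\lambda=l+m\alpha$,
$0\leq l\leq n-m$, run through $I_t$ from one end to the other with step $1$,
and $t_{lm}\geq t$ for each of them. By the same lemma, $Y\leq X+O(\kappa n)$.
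\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dio}]
Constants may now depend on $\alpha$. The four main terms in \eqref{e:exp} add
up to $\frac12L^2\log L+c(\alpha)L^2+O(\log n)$. By Proposition \ref{P:max},
\begin{equation}\label{e:r}
r_n(\alpha)=\max_{l,m}\Big\{L^2\big(\Phi_\alpha(x_{lm})-c(\alpha)\big)
+\log\frac1{\Pi_m\Pi_{M_{lm}-m}}\Big\}+O(\log n).
\end{equation}
Put $M_*=[\tau_\alpha n]$ and $u_{lm}=L|x_{lm}-x_\alpha|$. By Lemma
\ref{L:Phi}(iii), the first term in the braces lies between $-Cu_{lm}^2$ and
$-u_{lm}^2/C$. We have $M_{lm}=Lh(x_{lm})+O(1)$ and $\tau_\alpha=h(x_\alpha)$,
so
\begin{equation}\label{e:M}
|M_{lm}-M_*|\leq C(1+u_{lm}).
\end{equation}

For the lower bound, let $m\leq M_*$ realize $\sigma(M_*)$. Since
$M_*\leq nh(x_\alpha)$,
$$nx_\alpha\in[M_*\alpha,\,n-M_*(1-\alpha)]\subset[m\alpha,\,m\alpha+n-m].$$
Hence there is $l\in\{0,\dots,n-m\}$ with $|\lambda-nx_\alpha|\leq1/2$. For
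this $l$ we have $u_{lm}=O(1)$ and $M_*\leq M_{lm}\leq M_*+C$. Thus
$\Pi_{M_{lm}-m}\leq2^C\Pi_{M_*-m}$, and \eqref{e:r} gives
$r_n(\alpha)\geq\sigma(M_*)-C\log n$. As $M_*<n$, Lemma \ref{L:Pi}(iii) gives
$\sigma(M_*)\geq-\log n$.

Now assume that $\dz{r\alpha}\geq\varepsilon r^{-A}$ for all $r\geq1$. We
claim that if $0\leq M\leq n$ and $k=|M-M_*|$, then
\begin{equation}\label{e:sigma}
\sigma(M)\leq\sigma(M_*)+C\log n+Ck\log(k+1).
\end{equation}
If $M\leq M_*$, then $\sigma(M)\leq\sigma(M_*)+k\log2$, because each factor is
at most $2$. Suppose that $M>M_*$ and let $m$ realize $\sigma(M)$. Write
$M_*=m'+m''$ with $0\leq m'\leq m$ and $0\leq m''\leq M-m$. Each of
$\Pi_m/\Pi_{m'}$ and $\Pi_{M-m}/\Pi_{m''}$ is a product over at most $k$
consecutive integers $r\leq n$. The corresponding points $r\alpha$ are
$\varepsilon k^{-A}$-separated modulo $1$. So
$\dz{r\alpha}\geq\varepsilon k^{-A}/2$ with at most one exception, and for the
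exception $\dz{r\alpha}\geq\varepsilon n^{-A}$. This proves \eqref{e:sigma}.

By \eqref{e:r}, \eqref{e:M} and \eqref{e:sigma},
$$r_n(\alpha)\leq\sigma(M_*)+C\log n
+\sup_{u\geq0}\big\{C(1+u)\log(2+u)-u^2/C\big\},$$
and the supremum is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sum}]
The inequalities follow from Theorem \ref{T:main} and Lemma \ref{L:Phi}(i),
with $t=[n/q_s]$ for the lower one.

If $\alpha$ has bounded partial quotients, the middle expression is
$(c(\alpha)+o(1))n^2$, and $c(\alpha)\geq\Phi_\alpha(\alpha)\to1/4$ as
$\alpha\to1/2$. If $\log q_{s+1}/q_s^2\to\infty$ and $n=q_s$ is large, the
maximum in Theorem \ref{T:main} is attained at $t=1$. The middle expression is
then $(\Phi_\alpha(\alpha)+o(1))n^2$, and
$\Phi_\alpha(\alpha)\to\frac14-\frac{\log2}2$ as $\alpha\to0$. Both kinds of
$\alpha$ are dense, so both coefficients are optimal.

On the range $2\leq q_s\leq n<q_{s+1}$, the quotient $[n/q_s]/(n^2\log n)$ is
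largest at $n=q_s$. This gives the upper limit. The maximum in Theorem
\ref{T:main} is always at least $c(\alpha)n^2$, and for $n=q_{s+1}-1$ it is at
most $c(\alpha)n^2+1$. This gives the lower limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ae}]
By \eqref{e:r} and Theorem \ref{T:dio}, for every $\alpha$,
\begin{equation}\label{e:two}
-C\log n\leq r_n(\alpha)\leq2\max_{m\leq n}\log(1/\Pi_m)+C\log n.
\end{equation}
Lubinsky \cite{Lub} proved that $\log\Pi_m=O(\log m)$ if $\alpha$ has bounded
partial quotients, and that $\log\Pi_m=O((\log m)^{1+\varepsilon})$ for almost
every $\alpha$ and every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
Let $n$ be the least integer with $\tau_\alpha n\geq q_s$. Then
$[\tau_\alpha n]=q_s$ and $n=O(q_s)$. Theorem \ref{T:dio} and Lemma
\ref{L:Pi}(ii) with $b=1$ give
$$r_n(\alpha)\geq\log(1/\Pi_{q_s})-C\log n\geq\log q_{s+1}-O(\log n).$$
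This proves the implications from left to right.

Conversely, let $q_s\leq n<q_{s+1}$. By Theorems \ref{T:dio} and \ref{T:main},
and since $\omega(n)/n$ is nondecreasing,
$$-C\log n\leq r_n(\alpha)\leq\frac n{q_s}\log q_{s+1}+O(n)
\leq\frac{\log q_{s+1}}{\omega(q_s)}\,\omega(n)+O(n).$$
This settles every case except that of $o(n)$.

Assume finally that $\log q_{s+1}=o(q_s)$, and let $\xi=e^{2\pi i\alpha}$. By
Theorem \ref{T:cf}, $|1-\xi^r|^{-1}\leq e^{o(r)}$. We use the identity of
Hardy and Littlewood \cite{HL},
$$\sum_{m\geq0}\frac{z^m}{(1-\xi)\cdots(1-\xi^m)}
=\exp\sum_{r\geq1}\frac{z^r}{r(1-\xi^r)}.$$
It holds for formal power series, because both sides satisfy $f(0)=1$ and
$f(\xi z)=(1-z)f(z)$. The right side is holomorphic for $|z|<1$, so
$1/\Pi_m\leq e^{o(m)}$. Now \eqref{e:two} gives $r_n(\alpha)=o(n)$.
\end{proof}

\noindent{\bf Remark.} The term $\sigma$ cannot be dropped from Theorem
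\ref{T:dio}. Lemma \ref{L:Pi}(ii) with $b=[q_{s+1}/(100\,q_s\log(eq_s))]$
gives $\sigma(bq_s)\geq b$. If $q_{s+1}$ is comparable to $q_s^A$ with $A>1$,
then $\alpha$ is Diophantine, yet $r_n(\alpha)\geq n^{1-1/A-o(1)}$ along a
sequence of degrees $n$.

\section{Other exponential curves}\label{S:other}

We return to the setting of Theorem \ref{T:strong}. Assume that $\alpha_1=1$
and that, for some $\varepsilon,A>0$,
\begin{equation}\label{e:dio}
|J\cdot\ba|\geq\varepsilon|J|^{-A},\qquad J\in\mathbb Z^d\setminus\{0\}.
\end{equation}
For real $\ba$ this is the Diophantine condition of \cite{KL}. For $d=2$ and
non-real $\alpha_2$, which is the case of \cite{KS}, it holds automatically.
Let $\Sigma_d=\{u\in\mathbb R^d:u_i\geq0,\ \sum u_i\leq1\}$, let $\Omega$ be
the convex hull of $0,\alpha_1,\dots,\alpha_d$, and put
$$U(x)=\int_{\Sigma_d}\log|x-u\cdot\ba|\,du,\qquad
c(\ba)=-\frac{1+\log d!}{d!}-\min_\Omega U.$$

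\begin{Proposition}
Under these assumptions,
$$e_n(\ba)=\frac{d-1}{d!}\,n^d\log n+c(\ba)\,n^d+O(n^{d-1}\log n),
\qquad n\geq2,$$
where the implied constant depends on $\ba$.
\end{Proposition}

\begin{proof}
Fix $I$ and let $\psi(u)=\log(|\lambda_I-u\cdot\ba|/n)$. Then
$\log|\beta_I|=N\log n+\sum_{J\neq I}\psi(J)$. We compare $\psi(J)$ with the
integral of $\psi$ over the cube $J+[0,1]^d$.

Integrating first in $u_1$, we see that the integral of $|\psi|$ over each
such cube is $O(\log n)$. By \eqref{e:dio}, $\psi(J)=O(\log n)$ for $J\neq I$.
If $|\lambda_I-\lambda_J|\geq2d$, the oscillation of $\psi$ on the cube is
$O(1/|\lambda_I-\lambda_J|)$. When $J_2,\dots,J_d$ are fixed, the $\lambda_J$
form a progression with step $1$, so the total error in such a row is
$O(\log n)$. There are $O(n^{d-1})$ rows. The cubes cover $n\Sigma_d$, and all
but $O(n^{d-1})$ of them lie inside it. Hence, uniformly in $I$,
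$$\log|\beta_I|=N\log n+n^dU(\lambda_I/n)+O(n^{d-1}\log n).$$

The points $\lambda_I/n$ lie in $\Omega$, and every point of $\Omega$ is
within $d/n$ of one of them. Integrating first in $u_1$ again, we see that $U$
changes by $O(n^{-1}\log n)$ over this distance. Therefore
$\min_IU(\lambda_I/n)=\min_\Omega U+O(n^{-1}\log n)$. Finally,
$N=n^d/d!+O(n^{d-1})$, so
$$\log N!-N\log n=\frac{n^d}{d!}\big((d-1)\log n-\log d!-1\big)
+O(n^{d-1}\log n).$$
The result follows from \eqref{e:beta}.
\end{proof}

\end{document}
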